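\documentclass[prd,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calK}{{\cal K}}

\begin{document}
\title{The nucleon mass at two loops with an explicit $\Delta(1232)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the nucleon mass through sixth order in the small-scale expansion
of two-flavor baryon chiral perturbation theory. The calculation is complete at
two loops, including recoil corrections and second-order vertices, and keeps
the $\Delta(1232)$ as an explicit field. The result consists of elementary
functions and two one-dimensional integrals. It extends the known $\calO(q^6)$
expansion by summing the two-loop $\Delta$ contributions to all orders in
$M/\delta$, where $M$ is the pion mass and $\delta$ the $\Delta$--nucleon
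splitting. As an application we show that the expansion in $M$ of the leading
two-loop term has radius of convergence exactly $\delta/2$. This is half the
one-loop radius and is close to the physical pion mass.
\end{abstract}
\maketitle

\section{Introduction}

Chiral perturbation theory (ChPT) describes QCD at low energies in terms of
pions and their couplings to matter fields \cite{Weinberg,GL,GSS}. In the
one-nucleon sector a consistent power counting is provided by the heavy-baryon
formulation \cite{JM,BKKM}, by infrared regularization \cite{BL}, and by the
extended on-mass-shell (EOMS) scheme \cite{EOMS}. The standard test of these
methods is the nucleon mass (see Ref.~\cite{Scherer} for a review). With pions
and nucleons as the only fields, it is known to $\calO(q^5)$ from Ref.~\cite{MB}
and to $\calO(q^6)$ from Refs.~\cite{SDGS1,SDGS2}:
\begin{equation}
\label{eq:q6}
m_N=m_0+k_1M_0^2+k_2M_0^3+(k_3L+k_4)M_0^4+(k_5L+k_6)M_0^5+(k_7L^2+k_8L+k_9)M_0^6.
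\end{equation}
Here $M_0$ is the lowest-order pion mass and $L=\ln(M_0/\mu)$. The leading
logarithms have since been computed to higher orders \cite{BV}. The two-loop
calculation has also been carried out in the EOMS scheme
\cite{Conrad,ChenJia,Liang} and applied to the sigma term
\cite{LiangSigma,ChenSigma}.

None of these multi-loop results contains the $\Delta(1232)$ explicitly. The
splitting $\delta=m_\Delta-m_N$ is only about twice the pion mass, so the
omitted terms are suppressed by a rather large parameter. The small-scale
expansion \cite{JM,HHK} addresses this by counting $\delta$, the pion mass, and
small momenta as one scale $\epsilon$. In that framework the nucleon mass is
known at one loop, through $\calO(\epsilon^4)$ \cite{Hacker,BHM,TWL,Alvarez}.
Two-loop mass diagrams with decuplet states were considered in
Ref.~\cite{BedaqueLuty}, where they were expanded in the splitting to establish
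a large-$N_c$ cancellation. The $\Delta$ width has been calculated at two loops
in Ref.~\cite{Width}. To our knowledge, the two-loop nucleon mass as a function
of $M/\delta$ has not been obtained before.

In the following we derive it through $\calO(\epsilon^6)$. The result is given
in Eqs.~(\ref{eq:result})--(\ref{eq:W6}). We compare it with known limits and
then use it to determine where the expansion in the pion mass converges.

\section{Power Counting and Renormalization}

\subsection{Effective Lagrangian}

We work in the isospin limit and use the heavy-baryon formulation. From now on
$M$ is the physical pion mass, $F$ the pion-decay constant in the chiral limit,
and $m$ the nucleon mass. Let $B$ collect the nucleon and $\Delta$ fields, with
projectors $P_N$, $P_\Delta$ and isospin generators $I^r$. The baryonic
Lagrangian is
\begin{equation}
\label{eq:L}
{\cal L}=B^\dagger\Big[iD_0-\delta P_\Delta-X^{ir}\varphi_i^r
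+\frac{D_iD_i}{2m}+\frac{i}{2m}\{D_i,X^{ir}\varphi_0^r\}
-Y^{ir,js}\varphi_i^r\varphi_j^s+\ldots\Big]B,
\end{equation}
where, in the exponential parametrization,
\begin{align*}
\varphi_\mu^r&=\frac{\partial_\mu\pi^r}{F}
-\frac{\pi^2\partial_\mu\pi^r-\pi^r\,\pi\cdot\partial_\mu\pi}{6F^3}+\ldots,&
D_\mu&=\partial_\mu+\frac{i}{2F^2}\varepsilon^{rst}I^r\pi^s\partial_\mu\pi^t+\ldots.
\end{align*}
The blocks of the axial coupling are
\begin{equation}
X^{ir}_{NN}=\tfrac12g\,\sigma^i\tau^r,\qquad
X^{ir}_{N\Delta}=h\,S^iT^r,\qquad
X^{ir}_{\Delta\Delta}=\tfrac25f\,\Sigma^iI^r .
\end{equation}
The $\Sigma^i$ are the spin-$3/2$ matrices, and the transition operators obey
\begin{equation}
\label{eq:spin}
S^iS^{j\dagger}=\tfrac23\delta^{ij}-\tfrac i3\varepsilon^{ijk}\sigma^k,\qquad
S^{i\dagger}S^i=1,\qquad
\Sigma^jS^{i\dagger}=\tfrac12S^{i\dagger}\sigma^j+i\varepsilon^{jik}S^{k\dagger}.
\end{equation}
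The same relations hold for isospin. At large $N_c$ one has $f=g$ and
$h^2=9g^2/8$.

The $1/m$ terms in Eq.~(\ref{eq:L}) are fixed by Lorentz invariance \cite{LM}.
They state that a baryon with mean velocity $\mathbf v$ sees the pion momentum
$\mathbf k-\omega\mathbf v$ and the pion energy $\omega-\mathbf v\cdot\mathbf k$.
The matrix $Y$ is the most general second-order coupling to two $P$-wave pions.
Its nucleon block is
\begin{displaymath}
Y_{NN}^{ir,js}=c_3\,\delta^{ij}\delta^{rs}
+\tfrac12\hat c_4\,\varepsilon^{ijk}\varepsilon^{rst}\sigma^k\tau^t,
\qquad \hat c_4=c_4+\frac1{4m}.
\end{displaymath}
The ellipsis in Eq.~(\ref{eq:L}) contains the second-order terms with
$\varphi_0\varphi_0$ or the quark mass, and all higher orders. The operator
$D_0\varphi_i$ is removed by a field redefinition, and parity forbids
$\varphi_0\varphi_i$.

An $l$-loop diagram with lowest-order vertices contributes at order
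$\epsilon^{2l+1}$. Through $\calO(\epsilon^6)$ we therefore need tree diagrams,
one-loop diagrams, and two-loop diagrams with at most one second-order baryonic
vertex.

\subsection{Example: The one-loop term}

We write $k=\sqrt{\omega^2-M^2}$ and
\begin{displaymath}
\ell=\ln\frac\mu M,\qquad \lambda=\frac1{12\pi^2F^2},\qquad
\delta_N=0,\qquad\delta_\Delta=\delta.
\end{displaymath}
The finite part $\Pf\int d\omega$ is defined as the constant term in the
expansion of $\int_M^\Lambda d\omega$ in powers of $\Lambda$ and
$\ln(2\Lambda/\mu)$. The basic loop function is
\begin{equation}
\label{eq:J}
\begin{split}
J(z)&=\Pf\!\int\frac{k^3\,d\omega}{\omega+z}
=(z^2-M^2)^{3/2}\arccosh\frac zM+\Pi(z),\\
\Pi(z)&=\big(\tfrac32M^2z-z^3\big)\ell+\tfrac14M^2z .
\end{split}
\end{equation}
For $|z|<M$ the first term is $(M^2-z^2)^{3/2}\arccos(z/M)$. We abbreviate
$J_a=J(\delta_a)$ and $J_a'=J'(\delta_a)$. In particular, $J_N=\pi M^3/2$.

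The sum of all one-loop diagrams is obtained by closing the pion line of the
isospin-even, spin-averaged forward tree amplitude $D^+$, as in the theory of
finite-volume mass shifts \cite{Luscher}:
\begin{displaymath}
E_1=-\frac32\int\frac{d^np}{(2\pi)^n}\frac{i\,D^+(p_0)}{p^2-M^2+i0^+}.
\end{displaymath}
The pion may be put on shell in $D^+$, because terms proportional to $p^2-M^2$
give scaleless integrals. The only singularities of $D^+$ are the two $P$-wave
poles, so that
\begin{equation}
\label{eq:D}
D^+(\nu)=\sum_{a=N,\Delta}\frac{C_a}{9F^2}\,
\frac{2\nu_a(\nu^2-M^2)}{\nu_a^2-\nu^2}+\text{polynomial},\qquad
\nu_a=\delta_a+\frac{\delta_a^2-M^2}{2m},
\end{equation}
with $C_N=9g^2/4$ and $C_\Delta=4h^2$.

We use Eq.~(\ref{eq:D}) to define $g$, $h$, and $\delta$ beyond lowest order.
They are then polynomials in $M^2$ that collect the higher-order low-energy
constants (LECs). The couplings so defined differ from those of
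Eq.~(\ref{eq:L}) only at relative order $\epsilon^2$. Indeed, the recoil factor
$(1-\nu/2m)^2$ of the two vertices cancels the slope $1-\nu/m$ of the energy
denominator.

The polynomial in Eq.~(\ref{eq:D}) vanishes at $\nu=M=0$ by chiral symmetry. It
therefore produces only tadpoles proportional to $M^4$ and $M^6$. Apart from
these and from counter terms,
\begin{equation}
\label{eq:E1}
E_1=-\lambda\Big[\tfrac94g^2J(\nu_N)+4h^2J(\nu_\Delta)\Big].
\end{equation}

\subsection{Two-loop diagrams}

The two-loop diagrams fall into three classes.

The first class has no axial vertex, so it has no intermediate $\Delta$. At
fifth order it contains the diagram with two Weinberg--Tomozawa vertices, which
vanishes for $n\to4$ \cite{MB}. At sixth order it gives $M^6$ times powers of
$\ell$, by dimensional analysis.

The second class consists of tadpole insertions into the diagrams of
Eq.~(\ref{eq:E1}). Let $I_\pi$ be the pion propagator at coincident points. On
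the pion line the tadpole produces the physical mass and a factor
$1+2I_\pi/(3F^2)$. On the two axial vertices it produces
$[1-I_\pi/(3F^2)]^2$, and the two factors cancel. On a baryon line it adds a
term proportional to $M^4\ell$ to the splitting. We include this term in
$\delta$, which thus has the form $\delta_0+\delta_2M^2+(\delta_4+\delta_4'\ell)M^4$.

In the third class both pions connect different baryon vertices. We evaluate
these diagrams in time-ordered form, where derivatives of step functions give
only scaleless integrals. Each $P$-wave pion contributes the measure
$\lambda k^3d\omega$. The sum is
\begin{equation}
\label{eq:E2}
E_2=\lambda^2\!\int\! d\omega_1d\omega_2\,k_1^3k_2^3\,w,\qquad
w=\Big(1-\frac{3\Omega}{2m}\Big)w_X+w_Y+w_I,
\end{equation}
with the energy denominators
\begin{displaymath}
\Omega=\omega_1+\omega_2,\qquad x_a=\omega_1+\delta_a,\qquad
y_c=\omega_2+\delta_c,\qquad \Omega_b=\Omega+\delta_b .
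\end{displaymath}
We now derive the three kernels. Greek indices stand for pairs $(i,r)$, and
$\langle\ldots\rangle$ is the nucleon expectation value.

{\it Four axial vertices.} Fourth-order perturbation theory, as in the static
model \cite{Wick}, gives the reducible, rainbow, and crossed terms
\begin{equation}
\label{eq:wX}
w_X=\sum_{a,c}\frac{C_aC_c}{x_a^2\,y_c}
-\sum_{a,b}\frac{C_aC_{ab}}{x_a^2\,\Omega_b}
-\sum_{a,b,c}\frac{K_{abc}}{x_a\Omega_by_c}.
\end{equation}
Here $P_aX^\alpha P_bX^\alpha P_a=C_{ab}P_a$, which gives $C_{Nb}=C_b$,
$C_{\Delta N}=h^2$, and $C_{\Delta\Delta}=9f^2/4$. The constants
$K_{abc}=\langle X^\alpha P_aX^\beta P_bX^\alpha P_cX^\beta\rangle$ follow from
Eq.~(\ref{eq:spin}) and are listed in Table~\ref{tab:K}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c|c|c}
$abc$&$NNN$&$N\Delta N$&$\Delta NN$, $NN\Delta$&$\Delta N\Delta$&
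$\Delta\Delta N$, $N\Delta\Delta$&$\Delta\Delta\Delta$\\\hline
Spin factor&$-3$&$4$&$4$&$2/3$&$5$&$-5$\\\hline
$K_{abc}$&$9g^4/16$&$4g^2h^2$&$4g^2h^2$&$4h^4/9$&$5gfh^2$&$4f^2h^2$
\end{tabular}
\caption{\label{tab:K}Coefficients of the crossed diagram. The isospin factor
equals the spin factor.}
\end{center}
\end{table}

In these diagrams each pion line ends on two $P$-wave vertices. Recoil terms
that couple the momenta of the two pions are odd in each momentum and drop out.
What remains is a factor $1+\omega/2m$ at every vertex and the replacement of
$\omega$ by $\tilde\omega=\omega+k^2/2m$ in every denominator. To first order
in $1/m$,
\begin{displaymath}
\Big(1+\frac\omega m\Big)k^3\,d\omega
=(\tilde\omega^2-M^2)^{3/2}\Big(1-\frac{3\tilde\omega}{2m}\Big)d\tilde\omega .
\end{displaymath}
Renaming $\tilde\omega$ as $\omega$ gives the factor multiplying $w_X$ in
Eq.~(\ref{eq:E2}).

{\it One second-order two-pion vertex.} Only the $P$-wave vertex $Y$ survives
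the angular integrations. It stands either between the two axial vertices or at
one end:
\begin{equation}
\label{eq:wY}
w_Y=2\sum_{a,c}\frac{\langle X^\alpha P_aY^{\alpha\beta}P_cX^\beta\rangle}{x_ay_c}
+4\sum_{a,b}\frac{\langle Y^{\alpha\beta}P_bX^\beta P_aX^\alpha\rangle}{x_a\Omega_b}.
\end{equation}
The matrix elements with an intermediate $\Delta$ are
\begin{equation}
\begin{split}
\langle X^\alpha P_NY^{\alpha\beta}P_\Delta X^\beta\rangle
=\langle Y^{\alpha\beta}P_\Delta X^\beta P_NX^\alpha\rangle&\equiv\zeta_1,\\
\langle Y^{\alpha\beta}P_\Delta X^\beta P_\Delta X^\alpha\rangle&\equiv\zeta_2,\\
\langle X^\alpha P_\Delta Y^{\alpha\beta}P_\Delta X^\beta\rangle&\equiv\zeta_3,\\
\langle Y^{\alpha\beta}P_NX^\beta P_\Delta X^\alpha\rangle&=2h^2(2c_3-\hat c_4).
\end{split}
\end{equation}
The equality in the first line is cyclicity of the trace. The real constants
$\zeta_1$ and $\zeta_2$ are combinations of the $\pi\pi N\Delta$ LECs, and
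$\zeta_3$ is a combination of the $\pi\pi\Delta\Delta$ LECs.

{\it One Weinberg--Tomozawa vertex.} This vertex couples to $S$-wave pions. It
can be combined with two axial vertices only through a recoil term. If it
absorbs both pions, the two-pion state contains a nucleon. The relevant
insertions are the term $\mathbf k_1\cdot\mathbf k_2/m$ in the energy of that
state and the velocity $-\mathbf k_1/m$ at the vertex that emits the second
pion. Together they give
\begin{displaymath}
\frac{\lambda^2}{2m}\sum_aR_a\int d\omega_1d\omega_2\,\frac{k_1^3}{x_a}\,
(\omega_1-\omega_2)\Big(\frac{3k_2\omega_2}{\Omega}-\frac{k_2^3}{\Omega^2}\Big),
\qquad R_a=i\varepsilon^{rst}\langle I^rX^{is}P_aX^{it}\rangle ,
\end{displaymath}
with $R_N=-9g^2/4$ and $R_\Delta=2h^2$. The last bracket is
$\partial(k_2^3/\Omega)/\partial\omega_2$, so we integrate by parts and add the
mirror diagram. If the vertex stands in the middle, its own velocity term
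supplies $\mathbf k_1\cdot\mathbf k_2/m$. The isospin factor is then
$i\varepsilon^{rst}\langle X^{it}P_aI^rX^{is}\rangle=-(R_a+2C_a)$. Altogether,
\begin{equation}
\label{eq:wI}
w_I=\frac1m\sum_a\Big[\frac{R_a}{x_a\Omega}-\frac{R_a+2C_a}{2x_ay_a}\Big].
\end{equation}

\subsection{Renormalization}

In $n=4-2\eta$ dimensions the weight $k^3$ becomes
$\rho=k^3(2k/\mu)^{-2\eta}$, up to a constant $1+O(\eta)$. We show that
Eq.~(\ref{eq:E2}) is renormalized by taking the iterated finite part
\begin{equation}
\calR[w]=\Pf\!\int d\omega_1\,k_1^3\;\Pf\!\int d\omega_2\,k_2^3\;w .
\end{equation}
The argument is an explicit instance of the usual subtraction of subdivergences
\cite{Collins}.

Let $\phi_\eta(\omega)$ be regular at $\eta=0$. Suppose that the $1/\omega$
terms of its large-$\omega$ expansion are
$\sum_{j=1,2}A_j(\eta)\,\omega^{-1}(2\omega/\mu)^{-2j\eta}$. Split the integral
at $\Lambda$ and integrate the expansion from $\Lambda$ to infinity. This gives
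\begin{equation}
\label{eq:single}
\int_M^\infty d\omega\,\phi_\eta=\Pf\!\int d\omega\,\phi_0
+\sum_j\frac{A_j(\eta)}{2j\eta}+O(\eta).
\end{equation}
Denote by $\calK_iw$ the term $A_1/2\eta$ that arises from
$\int d\omega_i\,\rho\,w$ with the other energy held fixed. Then
$\int d\omega_2\,\rho\,w-\calK_2w$ is regular at $\eta=0$.

The expansion of this function at large $\omega_1$ follows from the two-region
expansion \cite{Smirnov}
\begin{displaymath}
\int\frac{\rho\,d\omega}{\omega+z}\sim
z^{-2\eta}\sum_{i\ge0}\alpha_i(\eta)M^{2i}z^{3-2i}
+\sum_{j\ge0}\frac{(-1)^j}{z^{j+1}}\int\rho\,\omega^j\,d\omega .
\end{displaymath}
The first region and $\calK_2w$ have coefficients that are polynomials in $M^2$
and $\delta$. The second region amounts to expanding $w$ in $1/\omega_1$ under
the $\omega_2$ integral. Applying Eq.~(\ref{eq:single}) once more, we obtain
\begin{equation}
\label{eq:double}
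\int\! d\omega_1d\omega_2\,\rho_1\rho_2\,w=\calR[w]
+\int\! d\omega_1\,\rho_1\,\calK_2w+\int\! d\omega_2\,\rho_2\,\calK_1w
+\text{polynomial}+O(\eta).
\end{equation}

The functions $\calK_iw$ are rational, with coefficients polynomial in $M^2$
and $\delta$. They have at most a double pole at $\omega=-\delta$. At
$\omega=0$ they have only a simple pole, because the double poles of the
reducible and rainbow terms cancel by $C_{Nb}=C_b$. The pole terms are absorbed
by $g^2$, $h^2$, and $\delta$ in Eq.~(\ref{eq:E1}). They are the counter terms
of the vertex and self-energy subdiagrams. The polynomial terms of $\calK_iw$
give tadpoles.

Everything not contained in Eq.~(\ref{eq:E1}) or in $\calR[w]$ is now a
combination of $1$, $M^2$, $M^4$, $M^6$, $M^{4-2\eta}$, $M^{6-2\eta}$, and
$M^{6-4\eta}$. Since the Lagrangian contains all counter terms, this
combination is finite. Its limit has the form
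\begin{equation}
\label{eq:Q}
Q(M)=\kappa_0+\kappa_2M^2+(\kappa_4+\kappa_4'\ell)M^4
+(\kappa_6+\kappa_6'\ell+\kappa_6''\ell^2)M^6 .
\end{equation}
We write $\simeq$ for equality up to polynomials in $M^2$ and $\delta$ and such
polynomials times $M^4\ell$. These terms only redefine $Q$.

\subsection{Remarks}

By Eq.~(\ref{eq:double}), exchanging $\omega_1$ and $\omega_2$ in $w$ changes
$\calR[w]$ only by a polynomial. Likewise, $O(\eta)$ changes in the
coefficients of $w$ alter only the counter terms. The continuation of the spin
algebra to $n$ dimensions is therefore immaterial.

The renormalized parameters can be tied to observables. Cutting one pion line
of the two-loop diagrams gives the one-loop forward amplitude in the same
scheme. Its pole terms are those of
\begin{equation}
\label{eq:cut}
\sum_a\frac{C_a}{\omega+\delta_a}-\lambda\Big(1+\frac{3\omega}{2m}\Big)
\Pf\!\int d\omega'\,k'^3\,[w(\omega,\omega')+w(\omega',\omega)],
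\end{equation}
with tadpoles again included in $\delta$. This relates $g$ to the physical
pion-nucleon coupling, and $h$ and $\delta$ to the residue and position of the
$\Delta$ pole. For example, with $\xi=3\delta/2m$,
\begin{displaymath}
m_\Delta^{\rm pole}-m_N=\delta+\lambda\Big[\tfrac94(g^2-f^2)J_N
+4h^2(1+\xi)J_\Delta-h^2(1-\xi)J(-\delta-i0^+)\Big].
\end{displaymath}

\section{Applications}

\subsection{Nucleon mass to $\calO(\epsilon^6)$}

We first treat the terms whose two-pion state contains a nucleon. They derive
from
\begin{displaymath}
s(z)=\Pf\!\int d\omega\,\frac{k^3J(\omega)}{\omega+z}.
\end{displaymath}
Put $\omega=M\cosh\theta$ and $z=M\cosh\theta_z$, so that
$J(\omega)=k^3\theta+\Pi(\omega)$. We have
\begin{displaymath}
\frac{d\omega}{\omega+z}=\Big(1-\frac1{e^{\theta+\theta_z}+1}
-\frac1{e^{\theta-\theta_z}+1}\Big)d\theta .
\end{displaymath}
The inversion formula for the dilogarithm then gives
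\begin{displaymath}
\Pf\!\int\frac{\theta\,d\omega}{\omega+z}
=\frac{\ell^2-\theta_z^2}2-\frac{\pi^2}6 .
\end{displaymath}
Dividing $k^6$ and $\Pi(\omega)$ by $\omega+z$ and using Eq.~(\ref{eq:J}), we find
\begin{equation}
\label{eq:s}
s(z)=-\tfrac12J(z)^2+P(z),
\end{equation}
where $P$ is a polynomial in $z$. It is even, because
$\Pf\int\omega^{2j}\theta\,d\omega$ and $\Pf\int k^3\omega\,d\omega$ vanish.
The coefficient of $\ell^2$ in $P$ is
\begin{displaymath}
\tfrac12(z^2-M^2)^3-\tfrac12\big(z^3-\tfrac32M^2z\big)^2
+\tfrac12M^6-\tfrac38z^2M^4=0 .
\end{displaymath}
There is no term $z^6\ell$. The two terms $\pm\frac14z^4M^2\ell$, which come
from $-\Pi(z)^2/2$ and from $z^4\Pf\int\omega\theta\,d\omega$, cancel. Hence
$P\simeq0$.

For the crossed diagram, partial fractions give
\begin{displaymath}
(\delta_a+\delta_c)\,\calR\Big[\frac1{x_a\Omega y_c}\Big]
=s(\delta_a)-s(-\delta_c)+J_c\,[J(-\delta_c)-J_a].
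\end{displaymath}
Now use $J(z)+J(-z)=\pi(M^2-z^2)^{3/2}$ and the fact that $P$ is even. The
result is
\begin{equation}
\label{eq:redN}
\begin{split}
\calR\Big[\frac1{x_a\Omega}\Big]&\simeq-\tfrac12J_a^2,\qquad
\calR\Big[\frac1{x_a^2\Omega}\Big]\simeq J_aJ_a',\\
\calR\Big[\frac1{x_a\Omega y_c}\Big]&\simeq
\frac{4J_N^2-(J_a+J_c)^2}{2(\delta_a+\delta_c)} .
\end{split}
\end{equation}
For $a=c=N$ the last expression is to be read as its limit $-2J_NJ_N'$.

The terms whose two-pion state contains a $\Delta$ require two new functions,
\begin{equation}
\label{eq:Phi}
\begin{split}
\Phi_1&=\calR\Big[\frac1{x_N\Omega_\Delta y_\Delta}\Big]
=\Pf\!\int d\omega\,k^3\,\frac{J(\delta)-J(\omega+\delta)}{\omega^2},\\
\Phi_2&=\calR\Big[\frac1{x_N\Omega_\Delta y_N}\Big]
=\Pf\!\int d\omega\,k^3\,\frac{J(0)-J(\omega+\delta)}{\omega(\omega+\delta)} .
\end{split}
\end{equation}
The identities $x_N+y_\Delta=x_\Delta+y_N=\Omega_\Delta$ and
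$x_\Delta y_\Delta-x_Ny_N=\delta\,\Omega_\Delta$, together with the exchange of
the two energies, reduce all the others:
\begin{equation}
\label{eq:redD}
\begin{aligned}
\calR\Big[\frac1{x_N^2\Omega_\Delta}\Big]&\simeq-\Phi_1-J_N'J_\Delta,\qquad&
\calR\Big[\frac1{x_\Delta^2\Omega_\Delta}\Big]&\simeq-\Phi_1-J_NJ_\Delta',\\
\calR\Big[\frac1{x_N\Omega_\Delta}\Big]&\simeq-\tfrac12\delta\,\Phi_2,&
\calR\Big[\frac1{x_\Delta\Omega_\Delta}\Big]&\simeq J_NJ_\Delta+\tfrac12\delta\,\Phi_2,\\
\calR\Big[\frac1{x_\Delta\Omega_\Delta y_\Delta}\Big]&\simeq
\Phi_2-\frac{(J_\Delta-J_N)^2}\delta .
\end{aligned}
\end{equation}

For the recoil factor we write $\Omega=\Omega_b-\delta_b$ in the irreducible
terms and $\Omega=x_a+y_c-\delta_a-\delta_c$ in the reducible one. This
produces a term proportional to $1/x_\Delta^2$, which is a tadpole and is
included in $\delta$. The rest is
\begin{equation}
\label{eq:recoil}
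\begin{split}
\calR[-\Omega w_X]\simeq{}&\delta\,\calR[w_X^{\Delta}]
-\sum_{a,c}(\delta_a+\delta_c)C_aC_cJ_a'J_c
-\sum_{a,c}\Big(C_aC_c-\sum_bK_{abc}\Big)J_aJ_c ,
\end{split}
\end{equation}
where $w_X^\Delta$ denotes the terms of Eq.~(\ref{eq:wX}) with $b=\Delta$.

Inserting Eqs.~(\ref{eq:redN})--(\ref{eq:recoil}) into the kernels, we arrive
at the main result,
\begin{equation}
\label{eq:result}
\boxed{\;m_N=Q(M)-\lambda\Big[\tfrac94g^2J(\nu_N)+4h^2J(\nu_\Delta)\Big]
+\lambda^2(W_5+W_6)+\calO(\epsilon^7).\;}
\end{equation}
With the abbreviation
\begin{equation}
U=h^2\Big[(9g^2-10gf+9f^2)\Phi_1-4(g^2+f^2)\Phi_2+9(f^2-g^2)J_NJ_\Delta'\Big],
\end{equation}
the two-loop terms of fifth and sixth order are
\begin{align}
W_5={}&U-9g^4J_NJ_N'-20h^4J_\Delta J_\Delta'\notag\\
&+4h^2\,\frac{J_\Delta-J_N}\delta\Big[g^2(J_\Delta+3J_N)+f^2(J_\Delta-J_N)
+\frac{h^2}9(J_\Delta+J_N)\Big],\label{eq:W5}\\
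W_6={}&\frac{3\delta}{2m}\big(U-32h^4J_\Delta J_\Delta'\big)
+2(\zeta_2-\zeta_1)\,\delta\,\Phi_2\notag\\
&+\Big[4(\zeta_1+\zeta_2)-\frac{3h^2}m(5g^2-5gf+4f^2)\Big]J_NJ_\Delta\notag\\
&+\Big[2\zeta_3-4h^2(2c_3-\hat c_4)
+\frac{h^2}m\Big(12f^2-\frac{70}3h^2-6\Big)\Big]J_\Delta^2 .\label{eq:W6}
\end{align}
These expressions hold for any ratio $M/\delta$. The function $W_5$ involves
only the lowest-order couplings. The constant $\kappa_6''$ is determined in
Sec.~\ref{sec:higher}. The other coefficients of $Q$ are combinations of LECs.
Matching the small-$M$ expansion of Eq.~(\ref{eq:result}) to Eq.~(\ref{eq:q6})
expresses them through $m_0$ and the $k_i$.

\subsection{Comparison with known limits}

For $h=0$ the logarithm in $W_5$ comes from
$J_N'=M^2(\frac32\ell-\frac34)$. We add the one-loop term with
$M^2=M_0^2[1+M_0^2L/(16\pi^2F^2)+\ldots]$ and obtain
\begin{displaymath}
k_5=\frac{3g^2}{1024\pi^3F^4}(16g^2-3),
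\end{displaymath}
in agreement with Refs.~\cite{MB,SDGS1}.

The sixth-order kernels allow a more detailed test. For $h=0$, symmetrization
in $\omega_1$ and $\omega_2$ turns each of them into a multiple of
$1/(\omega_1\omega_2)$. The unsubtracted integral of this kernel is finite and
equals $J_N^2$. The multiples are $-27g^4/(4m)$ for the recoil factor,
$9g^2(c_3-2\hat c_4)$ for $w_Y$, and $-9g^2/(4m)$ for $w_I$. Their sum
contributes
\begin{equation}
\frac{g^2M^6}{64\pi^2F^4}\Big[c_3-2c_4-\frac{3(1+g^2)}{4m}\Big].
\end{equation}
These are precisely the terms proportional to $1/(\pi^2F^4)$ and free of
mesonic LECs in the coefficient $k_9$ given in Eq.~(3) of Ref.~\cite{SDGS1}.
That calculation was relativistic, so the comparison tests the treatment of
recoil in both $w_X$ and $w_I$.

At large $N_c$ the $X^\alpha$ commute \cite{DM}, which requires
$\sum_bK_{abc}=C_aC_c$. For $f=g$ and $h^2=9g^2/8$, Table~\ref{tab:K} satisfies
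this for $(a,c)=(N,N)$ and $(N,\Delta)$. For $(\Delta,\Delta)$ the sum would
also include the spin-$5/2$ state, which does not exist for $N_c=3$.

\subsection{Convergence of the expansion in the pion mass}

We now expand in $M$ at fixed $\delta$ and fixed couplings, as is done
implicitly in the theory without the $\Delta$. We show that
\begin{equation}
\label{eq:A}
W_5=B_0(M)+B_1(M)\,\ell+B_2(M)\,\ell^2 ,
\end{equation}
with the $B_j$ holomorphic for $|M|<\delta/2$. We also show that {\it the
Taylor series of $B_2$ has radius of convergence exactly $\delta/2$ whenever
$h\ne0$ and $g$ and $f$ do not both vanish.}

Let $d\chi=\pi^{-1}(M^2-\omega^2)^{3/2}d\omega$ on $[-M,M]$. By
Eq.~(\ref{eq:J}),
\begin{equation}
\label{eq:Jlog}
J(z)=\ell\int\frac{d\chi(\omega)}{z+\omega}+H(z,M^2),
\end{equation}
where $H$ is holomorphic for $|M|<|z|$ and $\operatorname{Re}z>0$. The one-loop
function $J_\Delta$ and the products in Eq.~(\ref{eq:W5}) therefore converge
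for $|M|<\delta$.

To treat $\Phi_1$ and $\Phi_2$, choose $r<\delta/2$ and split the integrals at
$\omega=r$. For $|M|<r$ one has $|\delta+\omega|>|M|$, both for $\omega\ge r$
and on the disc $|\omega|\le r$. The upper parts are thus linear in $\ell$,
with holomorphic coefficients.

In the lower parts the integrand is $k^3\psi(\omega)$. The function $\psi$ is
linear in $\ell$ and holomorphic on the disc, except for a simple pole at the
origin. The Laurent series of $\psi$ and the binomial series of $k^3$ converge
absolutely, so we may integrate term by term. Since
$\Pf\int k^3\omega^jd\omega=0$ for odd $j>0$, we get
\begin{equation}
\label{eq:lower}
\int_M^rd\omega\,k^3\psi=\ell\;{\rm PV}\!\int\psi\,d\chi
+J_N\operatorname{Res}_{\omega=0}\psi+\ldots .
\end{equation}
The ellipsis is a power series in $M^2$ that converges for $|M|<r$ and has
coefficients linear in $\psi$. This proves Eq.~(\ref{eq:A}), and the same
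representation for $W_6$.

Equations (\ref{eq:Jlog}) and (\ref{eq:lower}) also give the coefficients of
$\ell^2$:
\begin{equation}
\label{eq:double-log}
\begin{split}
\Phi_1\big|_{\ell^2}&={\rm PV}\!\iint
\frac{d\chi(\omega_1)\,d\chi(\omega_2)}{\omega_1(\delta+\omega_2)(\delta+\Omega)},\\
\Phi_2\big|_{\ell^2}&=-{\rm PV}\!\iint
\frac{d\chi(\omega_1)\,d\chi(\omega_2)}{\omega_1(\delta+\omega_1)(\delta+\Omega)} .
\end{split}
\end{equation}
As $M$ increases to $\delta/2$, the factor $\delta+\Omega$ vanishes at the
corner $\omega_1=\omega_2=-M$ and nowhere else. At this corner the coefficient
of $1/(\delta+\Omega)$ in $U$ is
\begin{displaymath}
-\frac{4h^2}{\delta^2}\big(13g^2-10gf+13f^2\big).
\end{displaymath}
It is nonzero, because the quadratic form is positive definite.

Rescale the $\omega_i$ by $M$, and let $u$ be the distance from the corner. The
measure behaves as $u^4du$ there. The fourth derivative of $B_2$ therefore
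contains a nonzero multiple of $\int_0u^4du/(\delta-2M+Mu)^5$, while all its
other terms stay bounded. This integral diverges logarithmically as
$M\to\delta/2$. Hence $B_2$ is singular at $M=\delta/2$, which completes the
proof.

The singularity is the $\pi\pi\Delta$ threshold $\delta+2M=0$, reached by
continuing $M$ to $-M$. With the Breit--Wigner or the pole mass of the
$\Delta$, the radius is about $147$ or $135$~MeV, respectively. Earlier
estimates of the range of validity, from $360$ to $600$~MeV, were based on the
relative size of particular contributions \cite{Scherer,DGS}. They concern the
accuracy of a truncated series, and there is no conflict with them. The
singularity found here is weak, of the type $(\delta-2M)^4\ln(\delta-2M)$. It
shows that above $\delta/2$ the two-loop term cannot be recovered by summing
its expansion in $M$. Equation (\ref{eq:result}) is not subject to this
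restriction.

\subsection{Terms beyond $\calO(q^6)$}
\label{sec:higher}

The measure $d\chi$ has total weight $3M^4/8$. Consequently, the logarithms in
the $\Delta$-dependent terms start at $M^4\ell$, $M^7\ell$, and $M^8\ell^2$.
This is what decoupling requires, since there is no $M^2\ell$ term and $k_5$ is
unchanged. It also fixes the remaining coefficient of $Q$. Rewriting
Eq.~(\ref{eq:q6}) in terms of the physical pion mass, with the coefficients of
Refs.~\cite{SDGS1,BV}, gives
\begin{displaymath}
\kappa_6''=\frac{20\,c_1}{(4\pi F)^4},
\end{displaymath}
where $-4c_1$ is the full coefficient of $M^2$ in $m_N$.

By Eq.~(\ref{eq:lower}), the parts of $\Phi_1$ and $\Phi_2$ that are odd in $M$
are $-J_NJ_\Delta'$ and $-2J_NJ_\Delta/\delta$. All odd powers of $M$ in the
two-loop term are thus given in closed form:
\begin{equation}
\label{eq:odd}
\begin{split}
(W_5+W_6)_{\rm odd}=J_N\Big\{&-9g^4J_N'-2gh^2(9g-5f)(1+\xi)J_\Delta'\\
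&+\Big[\frac{16g^2h^2}\delta+8\zeta_1+\frac{3gh^2}m(5f-g)\Big]J_\Delta\Big\}.
\end{split}
\end{equation}
The couplings $f^2$ and $\zeta_2$ have canceled. The curly bracket is the even
part of the residue at $\omega=0$ of the integral in Eq.~(\ref{eq:cut}). The
observation of Ref.~\cite{MB}, that the odd two-loop terms are absorbed by the
physical pion-nucleon coupling, therefore persists in the presence of the
$\Delta$.

Finally, we use Eq.~(\ref{eq:double-log}) and
\begin{displaymath}
J_\Delta=\big(\delta^3-\tfrac32M^2\delta\big)\ln\frac{2\delta}\mu
+\frac{M^4}\delta\Big(\frac38\ln\frac{2\delta}M+\frac9{32}\Big)+\ldots
\end{displaymath}
to obtain the first terms of $\lambda^2W_5$ beyond Eq.~(\ref{eq:q6}). The
seventh-order term and the eighth-order double logarithm are
\begin{align}
\delta m^{(7)}&=\frac{gh^2M^7}{384\pi^3F^4\delta^2}
\Big[(17g-5f)\ln\frac{2\delta}M+\frac54(3g+f)\Big],\label{eq:M7}\\
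\delta m^{(8)}\big|_{\ell^2}&=\frac{h^2M^8\ell^2}{1024\pi^4F^4\delta^3}
\Big[\frac{184}9h^2-13g^2+10gf-13f^2\Big].
\end{align}
For $g=f=1.27$, $h=1.35$, $F=92.4$~MeV, $\delta=293$~MeV, and $M=139.6$~MeV,
Eq.~(\ref{eq:M7}) amounts to about $0.9$~MeV in the mass and about $3$~MeV in
the sigma term. The latter is comparable to the uncertainty of $2.5$~MeV quoted
for the two-loop extraction of Ref.~\cite{LiangSigma}. These numbers indicate
the size of a single term. They are not a net shift, which would require a new
fit of the LECs.

\section{Conclusion}

We have extended the nucleon mass with an explicit $\Delta(1232)$ from one loop
to two loops, through $\calO(\epsilon^6)$. The result contains the known
$\calO(q^6)$ expansion and retains the full dependence on $M/\delta$. The
leading two-loop term needs no couplings beyond $g$, $h$, and $f$, and the
sixth-order term needs three combinations of two-pion LECs of the $\Delta$. The
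two-pion threshold reduces the radius of convergence of the expansion in $M$
from $\delta$ to $\delta/2$.

The calculation is expanded in $1/m$ and does not give the unexpanded EOMS
expression. A fit of Eq.~(\ref{eq:result}) to lattice data for the mass and the
sigma term remains to be done.

\end{document}
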